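\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\newcommand{\LOSC}{\mathrm{LOSC}}
\newcommand{\INF}{\mathrm{INF}}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZB}{\mathscr B}
\newcommand{\ZG}{\mathscr G}
\newcommand{\ZK}{\mathcal K}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZI}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A sharp criterion for maximal operators]{A sharp criterion for maximal operators from $\BMO$ to $\BLO$}
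\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karagulyan proved that maximal kernel-operators over a doubling ball-basis satisfy a local lower oscillation inequality, provided the majorant of the kernels has a finite logarithmic moment. He asked whether integrability of the majorant is enough. We prove such an inequality over an arbitrary ball-basis, under a condition on the kernels which is weaker than his and which, in non-atomic spaces, is also necessary. The same condition characterizes boundedness from $\BMO$ to $\BLO$. For a radial non-increasing probability density $\phi$ on $\ZR^n$ we obtain
\[
\|\MM_\phi\|_{\BMO\to\BLO}\sim 1+\inf_{r>0}\int_{\ZR^n}\phi(x)\,\big|\ln(r|x|)\big|\,dx,
\]
so the answer to the question is negative. In contrast, $\MM_\phi$ is always bounded on $\BMO(\ZR^n)$, uniformly in $\phi$.
\end{abstract}

\maketitle

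\section{Introduction}

\subsection{$\BMO$, $\BLO$ and maximal functions of convolution type}
The space $\BMO(\ZR^n)$ of John and Nirenberg \cite{JN} consists of the functions $f$ for which the means of $|f-f_B|$ over balls $B$ are uniformly bounded, $f_B$ being the average of $f$ on $B$. Measuring the deviation from $\essinf_Bf$ instead gives the smaller class $\BLO(\ZR^n)$ of Coifman and Rochberg \cite{CR}. Let $\MM$ be the uncentered Hardy--Littlewood operator. If $f\in\BMO$ and $\MM f\not\equiv\infty$, then $\MM f\in\BMO$ by a theorem of Bennett, DeVore and Sharpley \cite{BDS}, and in fact $\MM f\in\BLO$ by a theorem of Bennett \cite{Ben}. For other proofs, sharp constants and other settings see \cite{Ou,OSV,DGY,YYZ,DM,K3}. All operator norms on $\BMO$ in this paper are taken over the functions with $\MM f\not\equiv\infty$.

For an integrable function $\phi\ge0$ put
\[
\MM_\phi f(x)=\sup_{r>0}\int_{\ZR^n}|f(x-ry)|\phi(y)\,dy .
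\]
Karagulyan \cite[Theorem 1.1]{K2} showed that $\MM_\phi$ maps $\BMO$ into $\BLO$ if $\phi$ is bounded, radial, non-increasing and
\begin{equation}\label{logm}
\int_{\ZR^n}\phi(x)\ln(2+|x|)\,dx<\infty .
\end{equation}
He asked whether the logarithm can be dropped, here or in his abstract theorem \cite[Remark 1.2]{K2}. Our general results have the following consequence.

\begin{theorem}\label{T1}
Let $\phi\ge0$ be radial and non-increasing, possibly unbounded, with $\int_{\ZR^n}\phi=1$, and let
\[
\lambda(\phi)=\inf_{r>0}\int_{\ZR^n}\phi(x)\,\big|\ln(r|x|)\big|\,dx\in[0,\infty].
\]
Then, with constants depending only on $n$:
\begin{enumerate}
\item[(a)] $\|\MM_\phi\|_{\BMO\to\BLO}\sim1+\lambda(\phi)$;
\item[(b)] there is $f\in\BMO(\ZR^n)$, independent of $\phi$, such that $\MM f$ is finite everywhere and $\MM_\phi f\notin\BLO(\ZR^n)$ whenever $\lambda(\phi)=\infty$;
\item[(c)] $\|\MM_\phi\|_{\BMO\to\BMO}\lesssim1$, whether or not $\lambda(\phi)$ is finite.
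\end{enumerate}
\end{theorem}

For bounded $\phi$ the condition $\lambda(\phi)<\infty$ is equivalent to \eqref{logm}. Thus \eqref{logm} is necessary for each individual kernel when the target is $\BLO$, and superfluous when the target is $\BMO$. Kernels that are neither radial nor monotone, and non-tangential operators, are treated in Section \ref{SE}.

\subsection{Ball-bases and kernel families}
Ball-bases were introduced in \cite{K1} and KB-couples in \cite{K2}.

\begin{definition}
A \emph{ball-basis} in a measure space $(X,\mu)$ is a collection $\ZB$ of measurable sets, called balls, with four properties.
\begin{enumerate}
\item[B1)] Every ball has finite positive measure.
\item[B2)] Any two points lie in a common ball.
\item[B3)] Given a measurable $E$ and $\varepsilon>0$, some finite or countable union $U$ of balls satisfies $\mu(E\triangle U)<\varepsilon$.
\item[B4)] There is $\ZK\ge1$ such that each ball $B$ has a hull $B^*\in\ZB$, with $\mu(B^*)\le\ZK\mu(B)$, which contains all balls $A$ that meet $B$ and have $\mu(A)\le2\mu(B)$.
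\end{enumerate}
It is \emph{doubling} if, for some constant $\gamma$, every ball $B$ with $B^*\ne X$ lies in a ball $B'$ with $2\mu(B)\le\mu(B')\le\gamma\mu(B)$.
\end{definition}

Let $d(x,y)$ be the infimum of the measures of the balls containing $\{x,y\}$, and $d(x,B)$ the same infimum for $\{x\}\cup B$. By a \emph{modulus} we mean a non-increasing function $\omega:[1,\infty)\to[0,1]$ with $\omega(1)=1$.

\begin{definition}
A \emph{kernel family} $\Phi$ assigns to each $x\in X$ a non-empty set $\Phi(x)$ of non-negative functions of integral $1$. Its maximal operator is
\[
\MM_\Phi f(x)=\sup_{\phi\in\Phi(x)}\int_X|f|\phi\,d\mu .
\]
A \emph{KB-couple} $\ZG$ with modulus $\omega$ is a kernel family of the form $\ZG(x)=\{\phi_A:A\in\ZB(x)\}$, where, for some positive constants $c_1,c_2,\eta$:
\begin{enumerate}
\item[K)] each ball $A$ carries a function $\phi_A$ of integral $1$ with
\[
\frac{c_1\ZI_A(y)}{\mu(A)}\le\phi_A(y)\le\frac{c_2}{\mu(A)}\,\omega\Big(\frac{d(y,A)}{\mu(A)}\Big),\qquad y\in X;
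\]
\item[G)] $\ZB(x)$ consists of balls containing $x$, and every ball $B\ni x$ lies in some $A\in\ZB(x)$ with $\mu(A)\le\eta\mu(B)$.
\end{enumerate}
\end{definition}

\subsection{Notations}
Functions are real-valued, $a_+=\max\{a,0\}$, and $L_{loc}(X)$ is the class of functions integrable on each ball. We write $f_B$ and $\av f_B$ for the means of $f$ and $|f|$ on $B$, and
\begin{gather*}
\av f_{\#,B}=\av{f-f_B}_B,\qquad \av f^*_B=\sup_{A\supset B}\av f_A,\qquad \av f^*_{\#,B}=\sup_{A\supset B}\av f_{\#,A},\\
\MM_uf(x)=\sup_{A\ni x,\ \mu(A)\ge u}\av f_A,\qquad f^\#_u(x)=\sup_{A\ni x,\ \mu(A)\ge u}\av f_{\#,A},
\end{gather*}
where $A$ runs over balls. Further, $\MM=\MM_0$ and $\|f\|_\BMO=\sup_B\av f_{\#,B}$.

A maximal function $F\ge0$ may fail to be measurable, so as in \cite{K2} we use the outer measure $\mu^*$. Put $\INF_B(F)=\essinf_BF$ and
\[
\|F\|_\BLO=\sup_B\frac1{\mu(B)}\int_0^\infty\mu^*\{x\in B:F(x)>\INF_B(F)+t\}\,dt .
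\]
For $0<\alpha<1$, the lower oscillation $\LOSC_{B,\alpha}(F)$ is the infimum of the numbers $t\ge0$ such that $F\le\INF_B(F)+t$ on a measurable set $E\subset B$ with $\mu(E)>\alpha\mu(B)$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\LOSC_{B,1/2}(F)\le2\|F\|_\BLO .
\end{equation}
Three measures of the size of a modulus will appear:
\[
J(\omega)=1+\int_1^\infty\omega,\qquad I(\omega)=1+\int_1^\infty\omega(t)\ln(1+t)\,dt,\qquad W(\omega)=\sup_{t\ge1}t^2\omega(t).
\]
The constants $c$, $C$ and those implied in $\lesssim$, $\sim$ depend only on $\ZK$, on $c_1,c_2,\eta$ when a KB-couple is involved, and on $\gamma$ when doubling is assumed. They do not depend on $\omega$.

\subsection{Main results}
The main theorem of \cite{K2} states that, over a doubling ball-basis,
\begin{equation}\label{Kar}
\LOSC_{B,\alpha}(\MM_\ZG f)\lesssim\frac{I(\omega)}{1-\alpha}\av f^*_{\#,B}.
\end{equation}
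To state our condition we need a substitute for the logarithm that is adapted to the ball-basis. For $x\in X$ let $S_x$ be the closure in $[0,\infty)$ of $\{\mu(A):A\ni x\}$, and put
\[
m_x(t)=\inf\{\mu(A):A\ni x,\ \mu(A)>t\},\qquad
\rho_x(a,b)=\Big|\int_a^b\frac{m_x(t)}{t^2}\,dt\Big|
\]
for $0<t<\mu(X)$ and finite $a,b\in[0,\mu(X)]$. For Euclidean balls $\rho_x(a,b)=|\ln(a/b)|$, and for any doubling basis these two quantities are comparable on $S_x$.

Let $\delta(x,\cdot)=d(x,\cdot)$ if this function is measurable. Otherwise let $\delta(x,\cdot)$ be a measurable function with values in $S_x$ and $d\le\delta\le\ZK d$; one is constructed in Lemma \ref{Llev}. Define
\[
h_{x,B,N}(y)=\min\big\{N,\ \rho_x\big(\delta(x,y),\mu(B)\big)\big\}
\]
and, for a kernel family $\Phi$,
\begin{equation}\label{Lam}
\Lambda(\Phi)=\sup_{B\in\ZB,\ N>0}\ \esssup_{x\in B}\ \inf_{\phi\in\Phi(x)}\int_Xh_{x,B,N}\,\phi\,d\mu .
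\end{equation}
Roughly, $\Lambda(\Phi)<\infty$ says that at each point and each scale \emph{at least one} kernel has a bounded logarithmic moment about that scale.

\begin{theorem}\label{T2}
Let $\ZG$ be a KB-couple over an arbitrary ball-basis, with $J(\omega)<\infty$.
\begin{enumerate}
\item[(a)] Suppose $\Lambda(\ZG)<\infty$. If $f\in L_{loc}(X)$, $\MM f\not\equiv\infty$ and $B$ is a ball with $\av f^*_{\#,B}<\infty$, then
\begin{equation}\label{main}
\LOSC_{B,\alpha}(\MM_\ZG f)\lesssim\Big(\Gamma+\frac{J(\omega)}{1-\alpha}\Big)\av f^*_{\#,B},\qquad0<\alpha<1 .
\end{equation}
Here $\Gamma=\Lambda(\ZG)$ if the basis is doubling, and $\Gamma=J(\omega)e^{c\Lambda(\ZG)}$ in general.
\item[(b)] Suppose $\mu$ has no atoms. If $\LOSC_{B,1/2}(\MM_\ZG f)\le T\av f^*_{\#,B}$ for all balls $B$ and all bounded $f$, then $\Lambda(\ZG)\lesssim1+T$.
\end{enumerate}
\end{theorem}

For functions in $\BMO$ the dependence on $\Lambda$ is linear over every ball-basis, and the pointwise bounds K) are not needed. Call a kernel family $\Phi$ \emph{dominated}, with constant $J\ge1$, if
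\begin{equation}\label{dom}
\MM_\Phi f(x)\le J\big(\MM f(x)+\|f\|_\BMO\big),\qquad x\in X,\ f\in\BMO(X).
\end{equation}
Call it \emph{localizing} if for almost every $x$ and every $\varepsilon>0$ there are $\phi\in\Phi(x)$ and a ball $A\ni x$ with $\mu(A)<\varepsilon$ and $\int_A\phi>1-\varepsilon$. By Lemma \ref{Lker}, a KB-couple with $J(\omega)<\infty$ is dominated with $J\lesssim J(\omega)$, and is localizing if $\mu$ has no atoms.

\begin{theorem}\label{T3}
Let $\Phi$ be a kernel family over an arbitrary ball-basis.
\begin{enumerate}
\item[(a)] If $\Phi$ is dominated, $f\in\BMO(X)$ and $\MM f\not\equiv\infty$, then $\MM f$ and $\MM_\Phi f$ are finite a.e. If also $\Lambda(\Phi)<\infty$, then
\[
\|\MM_\Phi f-\MM f\|_\infty+\|\MM_\Phi f\|_\BLO\lesssim\big(J+\Lambda(\Phi)\big)\|f\|_\BMO .
\]
\item[(b)] If $\Phi$ is localizing and $\LOSC_{B,1/2}(\MM_\Phi f)\le T\|f\|_\BMO$ for all balls $B$ and all bounded $f$, then $\Lambda(\Phi)\lesssim1+T$.
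\end{enumerate}
Hence, by \eqref{cheb}, the maximal operator of a dominated localizing family is bounded from $\BMO(X)$ to $\BLO(X)$ if and only if $\Lambda(\Phi)<\infty$.
\end{theorem}

The criterion yields the best possible conditions that involve the modulus alone.

\begin{corollary}\label{C1}
Let $\omega$ be a modulus with $J(\omega)<\infty$, and consider KB-couples $\ZG$ with this modulus.
\begin{enumerate}
\item[(a)] Over a doubling ball-basis, $\Lambda(\ZG)\lesssim I(\omega)$. If $I(\omega)=\infty$, there are a couple $\ZG$ over the intervals of $\ZR$ and $f\in\BMO(\ZR)$, with $\MM f$ finite, such that $\MM_\ZG f\notin\BMO(\ZR)$. In particular $\Lambda(\ZG)=\infty$.
\item[(b)] Over every ball-basis, $\Lambda(\ZG)\lesssim W(\omega)$. If $W(\omega)=\infty$, there is a couple $\ZG$ over a martingale ball-basis of $[0,1)$ with $\Lambda(\ZG)=\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
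Theorem \ref{T2} and Corollary \ref{C1}(a) contain \eqref{Kar}, with the smaller factor $I(\omega)+J(\omega)(1-\alpha)^{-1}$. They also cover couples for which no modulus with $I(\omega)<\infty$ exists. For instance, on $\ZR^n$ it is enough that the kernels of the balls of radii $2^j$ have such a modulus; the others only need a common integrable one. The order $(1-\alpha)^{-1}$ cannot be lowered even for $\MM$ on $\ZR$: take $B=(0,1)$ and $f=\varepsilon^{-1}\ZI_{(0,\varepsilon)}$ with $\varepsilon<1-\alpha$.
\end{remark}

\begin{remark}
The $\BMO$--$\BLO$ bound of \cite{K2} is derived from \eqref{Kar} through a John--Nirenberg type theorem, which uses doubling and a regularity property of the basis. Theorem \ref{T3} needs neither. Theorem \ref{T1}(b) and Corollary \ref{C1}(a), combined with Theorem \ref{T2}(b), answer the question of \cite[Remark 1.2]{K2} in the negative for all three statements mentioned there.
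\end{remark}

\begin{remark}
Replacing $\phi$ by $\varepsilon^{-n}\phi(\cdot/\varepsilon)$ changes neither $\MM_\phi$ nor $\lambda(\phi)$, while the integral \eqref{logm}, if finite, tends to $\ln2$ as $\varepsilon\to0$. The constant in \cite[Theorem 1.1]{K2} is stated as a dimensional multiple of that integral. By Theorem \ref{T1}(a) it must also depend on the normalization of $\phi$, as the constants in K) do.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The separation of large and small balls goes back to \cite{BDS}, and Lemma \ref{Lben} is Bennett's theorem for a general ball-basis, proved by comparing level sets in the spirit of \cite{BDS}. The majorization \eqref{maj} is adapted from \cite{K2}. The distance $\rho_x$ plays a role similar to that of Tolsa's coefficients $K_{Q,R}$ \cite{Tol}. An additive upper bound like \eqref{up} appears, for moderated strong maximal functions, in \cite[Corollary 3.7]{DM}. The main point here is the matching lower bound: the functions $h_{x,B,N}$ turn out to be extremal for it (Lemma \ref{Lkey} and Theorem \ref{T3}(b)).
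\end{remark}

\section{Preliminary properties of ball-bases}

We quote the following from \cite[Lemmas 3.1--3.3]{K2} and \cite[Theorem 4.1]{K1}.

\begin{lemma}\label{Lold}
For every ball-basis the following hold.
\begin{enumerate}
\item[(a)] There is an increasing sequence of balls $G_k$, with union $X$, such that every ball lies in one of them. If $\mu(X)<\infty$, then $X$ is a ball.
\item[(b)] If a subset $E$ of a ball is covered by a family of balls, then $E$ is covered by the hulls of at most countably many members of the family.
\item[(c)] $\mu^*\{\MM f>t\}\lesssim\|f\|_1/t$ for $t>0$.
\end{enumerate}
\end{lemma}

By B4), two intersecting balls $A,B$ lie in a ball of measure at most $\ZK\max\{\mu(A),\mu(B)\}$. Consequently
\begin{gather}
d(x,y)\le\ZK\max\{d(x,z),d(z,y)\},\label{tri}\\
d(x,y)\le d(x,A)\le\ZK\max\{d(x,y),\mu(A)\},\qquad y\in A.\label{tri2}
\end{gather}
We also use that $\av f_{\#,A}\le2\av{f-a}_A$ for every constant $a$. In particular, composition with a $1$-Lipschitz function at most doubles each mean oscillation.

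\begin{lemma}\label{Lfin}
Let $f\in L_{loc}(X)$ and $B\in\ZB$. If $\MM f\not\equiv\infty$, then $\av f_B^*<\infty$. For $x\in B$ and $0<u\le\mu(B)$,
\begin{equation}\label{sharp}
f^\#_u(x)\le2\ZK\,\frac{\mu(B)}u\,\av f^*_{\#,B}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\MM f(x_0)<\infty$ and take a ball $D\supset B\cup\{x_0\}$. Any ball $A\supset B$ lies, together with $D$, in a ball of measure at most $\ZK\mu(A)\mu(D)/\mu(B)$. Hence $\av f_A\le\ZK\MM f(x_0)\mu(D)/\mu(B)$. Likewise, a ball $A\ni x$ with $\mu(A)\ge u$ lies in a ball $A'\supset B$ with $\mu(A')\le\ZK\mu(A)\mu(B)/u$, and $\av f_{\#,A}\le2\av{f-f_{A'}}_A$ gives \eqref{sharp}.
\end{proof}

For $t>\min S_x$ put $m_x^-(t)=\sup\{\mu(A):A\ni x,\ \mu(A)<t\}\le t$.

\begin{lemma}\label{Llev}
For $t>\min S_x$ there is a ball $U_x(t)\ni x$ with
\[
\{y:d(x,y)<t\}\subset U_x(t),\qquad\mu(U_x(t))\le\ZK m^-_x(t).
\]
There is a measurable function $\delta(x,\cdot)$ with values in $S_x$ and $d\le\delta\le\ZK d$.
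\end{lemma}

\begin{proof}
Take $A\ni x$ with $m_x^-(t)/2<\mu(A)<t$ and let $U_x(t)=A^*$. By B4) it contains all balls of measure less than $t$ that contain $x$. For $\delta(x,y)$ one can take the infimum of $\mu(U_x(t))$ over the rational $t>\min S_x$ with $y\in U_x(t)$.
\end{proof}

\begin{lemma}\label{Lrho}
The function $\rho_x$ satisfies the triangle inequality, and:
\begin{enumerate}
\item[(a)] $\rho_x(a,b)\ge|\ln(a/b)|$, and $\rho_x(0,b)=\infty$ for $b>0$;
\item[(b)] $\rho_x(a,b)\le b/a$ if $0<a\le b$ and $b\in S_x$;
\item[(c)] $\rho_x(a,b)\le\ZK\rho_z(a,b)$ if $x,z$ lie in a ball $D$ and $a,b\ge\mu(D)$;
\item[(d)] for a doubling basis, $m_x(t)\lesssim t$ when $\min S_x<t<\mu(X)$, and therefore $\rho_x(a,b)\lesssim|\ln(a/b)|$ for positive $a,b\in S_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $m_x(t)\ge t$, and (b) from $m_x(t)\le b$ for $t<b$. In (c), if $A\ni z$ and $\mu(A)>t\ge\mu(D)$, then $x\in A^*$, so $m_x(t)\le\ZK m_z(t)$.

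For (d), let $s$ be the supremum of the measures not exceeding $t$ of balls containing $x$, and take such a ball $A$ with $\mu(A)>s/2$. If $A^*=X$, then $m_x(t)\le\mu(X)\le\ZK t$. Otherwise there is a ball $A'\supset A$ with $s<\mu(A')\le\gamma t$. By the definition of $s$ we have $\mu(A')>t$, so $m_x(t)\le\gamma t$.
\end{proof}

The next lemma is the analogue of the fact that $\ln|x|\in\BMO(\ZR^n)$.

\begin{lemma}\label{Llog}
For $x\in X$ and $0<s\in S_x$,
\begin{equation}\label{log1}
\int_{\{\delta(x,\cdot)\le s\}}\rho_x(\delta(x,y),s)\,d\mu(y)\le\ZK s .
\end{equation}
For every ball $A$, the function $y\mapsto\rho_x(\delta(x,y),d(x,A))$ has mean at most $2\ZK^2$ on $A$. If $d(x,A)>\ZK\mu(A)$, it is at most $\ZK$ everywhere on $A$.
\end{lemma}

\begin{proof}
Let $\sigma=\min S_x$. By Tonelli's theorem and Lemma \ref{Llev}, the left side of \eqref{log1} equals
\[
\int_\sigma^s\mu\{\delta(x,\cdot)<t\}\frac{m_x(t)}{t^2}\,dt\le\ZK\int_\sigma^s\frac{m_x^-(t)m_x(t)}{t^2}\,dt .
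\]
On a component $(a,b)$ of $[\sigma,s]\setminus S_x$ we have $0<m_x^-\le a$ and $m_x\le b$. So it contributes at most $ab(1/a-1/b)=b-a$ to the last integral. If $t\in S_x\cap(\sigma,s)$ is not the left endpoint of a component, then $m_x(t)=t$ and the integrand is at most $1$. This proves \eqref{log1}.

Now let $s=d(x,A)\in S_x$ and $y\in A$. By \eqref{tri2}, $\delta(x,y)\le\ZK s$. So Lemma \ref{Lrho}(b) gives $\rho_x(\delta(x,y),s)\le\ZK$ whenever $\delta(x,y)\ge s/\ZK$. If $s>\ZK\mu(A)$, this applies to all $y\in A$, again by \eqref{tri2}. If $s\le\ZK\mu(A)$, then by \eqref{log1} the remaining points contribute at most $\ZK^2\mu(A)$ to the integral over $A$.
\end{proof}

Let $h=h_{x,B,N}$. By the triangle inequality, $h(y)$ differs from the constant $\min\{N,\rho_x(d(x,A),\mu(B))\}$ by at most $\rho_x(\delta(x,y),d(x,A))$. Since $d(x,A)=\mu(A)$ for $x\in A$, Lemma \ref{Llog} yields
\begin{align}
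&\|h\|_\BMO\le4\ZK^2,\label{h1}\\
&\big\langle h-\min\{N,\rho_x(\mu(A),\mu(B))\}\big\rangle_A\le2\ZK^2\quad\text{if }x\in A,\label{h2}\\
&|h(y)-h(y')|\le2\ZK\quad\text{if }y,y'\in A\text{ and }d(x,A)>\ZK\mu(A).\label{h3}
\end{align}

\begin{lemma}\label{Lmean}
If $A,B$ are balls containing $x$, both of measure at least $u\ge0$, then
\[
|f_A-f_B|\le16\ZK\big(1+\rho_x(\mu(A),\mu(B))\big)f^\#_u(x).
\]
\end{lemma}

\begin{proof}
For balls $D,D'\ni x$ with $u\le\mu(D)\le\mu(D')$, comparison with the mean over the hull of $D'$ gives
\begin{equation}\label{step}
|f_D-f_{D'}|\le2\ZK\frac{\mu(D')}{\mu(D)}f_u^\#(x).
\end{equation}
Assume $\mu(A)\le\mu(B)$. We build balls $D_k\ni x$ of measures $t_k$, starting from $D_0=A$. As long as $2t_k<\mu(B)$, choose $D_{k+1}$ with
\[
2t_k<t_{k+1}\le\min\{2m_x(2t_k),\mu(B)\}.
\]
This is possible: take a ball with measure in $(2t_k,2m_x(2t_k)]$, and replace it by $B$ if its measure exceeds $\mu(B)$. The process stops at an index $l$ with $\mu(B)/2\le t_l\le\mu(B)$.

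We claim that $t_{k+1}/t_k\le8\rho_x(t_k,t_{k+1})$. If $t_{k+1}\le4t_k$, this holds because $\rho_x(t_k,t_{k+1})\ge\ln2$. Otherwise
\[
\rho_x(t_k,t_{k+1})\ge m_x(2t_k)\int_{2t_k}^{4t_k}\frac{dt}{t^2}\ge\frac{t_{k+1}}{8t_k}.
\]
It remains to add the inequalities \eqref{step} along the chain $D_0,\dots,D_l,B$.
\end{proof}

The following lemma says that, as seen from $x$, a non-negative function cannot fall below $f_B$ faster than a multiple of $h_{x,B,N}$.

\begin{lemma}\label{Lkey}
Let $f\ge0$, $x\in B$, $0\le u\le\mu(B)$ and $f^\#_u(x)\le\beta$ with $0<\beta<\infty$. For $N>f_B/\beta$ put $h=h_{x,B,N}$ and $g=(f_B-f-16\ZK\beta h)_+$. Then $\MM_ug(x)\lesssim\beta$, and every $\phi\ge0$ of integral $1$ satisfies
\begin{equation}\label{key}
\int_Xf\phi\ge f_B-16\ZK\beta\int_Xh\phi-\int_Xg\phi .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{key} is immediate from the definition of $g$. Let $A\ni x$, $\mu(A)\ge u$ and $r=\min\{N,\rho_x(\mu(A),\mu(B))\}$. Then $f_B-f_A\le16\ZK\beta(1+r)$. Indeed, for $r<N$ this is Lemma \ref{Lmean}, and for $r=N$ it follows from $f_A\ge0$ and $f_B\le\beta N$. Therefore
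\[
g\le|f-f_A|+16\ZK\beta\big(1+|h-r|\big),
\]
and \eqref{h2} gives $\av g_A\lesssim\beta$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{lemma}\label{Lben}
If $f\in\BMO(X)$ and $\MM f\not\equiv\infty$, then $\MM f<\infty$ a.e. and $\|\MM f\|_\BLO\lesssim\|f\|_\BMO$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. Fix $\beta>\|f\|_\BMO$ and a ball $B$. The number $a=\av f_B^*$ is finite by Lemma \ref{Lfin}, and $\MM f\ge a$ on $B$.

Suppose $x\in B$, $t>0$ and $f_A>a+2\ZK\beta+t$ for a ball $A\ni x$. If $\mu(A)\ge\mu(B)$, then $A^*\supset B$ and $f_A\le f_{A^*}+\ZK\beta\le a+\ZK\beta$, a contradiction. So $A\subset B^*$. Since $f\ge f_A-2\beta$ on at least half of $A$, at least half of $A$ lies in $E_t=\{y\in B^*:f(y)>a+t\}$. Thus $\MM\ZI_{E_t}(x)\ge1/2$, and Lemma \ref{Lold}(c) gives
\[
\mu^*\{x\in B:\MM f(x)>a+2\ZK\beta+t\}\lesssim\mu(E_t).
\]
Both assertions follow, because
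\[
\int_0^\infty\mu(E_t)\,dt=\int_{B^*}(f-a)_+\le\int_{B^*}|f-f_{B^*}|\le\ZK\beta\mu(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Again let $f\ge0$ and $\beta>\|f\|_\BMO$. Fix $x$ with $\MM f(x)<\infty$ and put $g=(f-\MM f(x))_+$. For every ball $A\ni x$ we have $g\le|f-f_A|$, so $\MM g(x)\le\beta$. Also $\|g\|_\BMO\le2\beta$. Applying \eqref{dom} to $g$ we get
\begin{equation}\label{up}
\MM_\Phi f(x)\le\MM f(x)+3J\beta .
\end{equation}

Now let $\Lambda=\Lambda(\Phi)<\infty$, fix a ball $B$ and take $N>f_B/\beta$. For almost every $x\in B$ there is $\phi\in\Phi(x)$ with $\int h_{x,B,N}\phi\le\Lambda+1$. The function $g$ of Lemma \ref{Lkey}, with $u=0$, satisfies $\MM g(x)\lesssim\beta$, and $\|g\|_\BMO\lesssim\beta$ by \eqref{h1}. So $\int g\phi\lesssim J\beta$ by \eqref{dom}, and \eqref{key} gives
\begin{equation}\label{low}
\MM_\Phi f\ge f_B-C(J+\Lambda)\beta\quad\text{a.e. on }B.
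\end{equation}

For each $j\in\mathbb Z$ and each $k$, apply Lemma \ref{Lold}(b) to the balls with measure in $[2^j,2^{j+1})$ and to the part of $G_k$ which they cover. This produces a countable family of balls with the following property: whenever $x\in A\in\ZB$, the family has a member $B\ni x$ with $\mu(B)\sim\mu(A)$. By \eqref{step}, $|f_A-f_B|\lesssim\beta$. Using \eqref{low} for the members of this family, we obtain $\MM_\Phi f\ge\MM f-C(J+\Lambda)\beta$ a.e. Together with \eqref{up}, this bounds $\|\MM_\Phi f-\MM f\|_\infty$. Finally
\[
\|\MM_\Phi f\|_\BLO\le\|\MM f\|_\BLO+2\|\MM_\Phi f-\MM f\|_\infty,
\]
and Lemma \ref{Lben} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Fix $B$ and $N$, and abbreviate $h_x=h_{x,B,N}$. Given $z\in B$, we test the hypothesis on $f=N-h_z$. Here $0\le f\le N$ and $\|f\|_\BMO\le4\ZK^2$.

First we show that
\begin{equation}\label{leb}
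\MM_\Phi f\ge f-2\ZK\quad\text{a.e.}
\end{equation}
Let $x$ be a point at which the localizing property holds. If $d(z,x)=0$, then $f(x)=0$ and there is nothing to prove. Otherwise take $\varepsilon<\min\{1,d(z,x)/\ZK\}$ and the corresponding $\phi$ and $A$. Then $d(z,A)>\ZK\mu(A)$, so \eqref{h3} gives $\int f\phi\ge(1-\varepsilon)(f(x)-2\ZK)_+$. Letting $\varepsilon\to0$ we get \eqref{leb}.

By \eqref{h2}, $\av{h_z}_B\le2\ZK^2$. Hence $\MM_\Phi f\ge N-4\ZK^2-2\ZK$ on a measurable subset of $B$ of measure at least $\mu(B)/2$. This subset meets every measurable $E\subset B$ with $\mu(E)>\mu(B)/2$. The hypothesis therefore gives $\INF_B(\MM_\Phi f)\ge N-C(1+T)$, that is,
\begin{equation}\label{test}
\inf_{\phi\in\Phi(x)}\int_Xh_z\phi=N-\MM_\Phi f(x)\lesssim1+T\quad\text{for a.e. }x\in B.
\end{equation}

It remains to replace $h_z$ by $h_x$. Put $\varepsilon=\ZK^{-2}e^{-N}\mu(B)$. We claim that
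\begin{equation}\label{comp}
h_x\le\ZK h_z+\ZK^3\quad\text{if $x$ and $z$ lie in a ball of measure at most }\varepsilon .
\end{equation}
If $d(z,y)\le\ZK\varepsilon$, then $\delta(z,y)\le e^{-N}\mu(B)$, so $h_z(y)=N\ge h_x(y)$ by Lemma \ref{Lrho}(a). If $d(z,y)>\ZK\varepsilon$, then \eqref{tri} gives $d(z,y)/\ZK\le d(x,y)\le\ZK d(z,y)$. So the numbers $v=\delta(x,y)\in S_x$ and $w=\delta(z,y)\in S_z$ exceed $\varepsilon$, and their ratio lies between $\ZK^{-2}$ and $\ZK^2$. By Lemma \ref{Lrho}(b),(c), we have $\rho_x(v,w)\le\ZK^2$ if $w\le v$, and $\rho_x(v,w)\le\ZK\rho_z(v,w)\le\ZK^3$ if $v<w$. Using Lemma \ref{Lrho}(c) once more,
\[
\rho_x(v,\mu(B))\le\ZK^3+\rho_x(w,\mu(B))\le\ZK^3+\ZK\rho_z(w,\mu(B)),
\]
which proves \eqref{comp}.

Almost every point of $B$ lies in a ball of measure less than $\varepsilon/\ZK$. By Lemma \ref{Lold}(b), almost all of $B$ is covered by countably many balls $D_k$ that meet $B$ and have $\mu(D_k)\le\varepsilon$. Apply \eqref{test} and \eqref{comp} with one point $z_k\in D_k\cap B$ for each $k$. We obtain $\inf_{\phi\in\Phi(x)}\int h_x\phi\lesssim1+T$ for almost every $x\in B$, uniformly in $B$ and $N$.
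\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $\ZG$ is a KB-couple with $J(\omega)<\infty$, and $w_k=2^k\omega(2^k)$. As $\omega$ is monotone, $\sum_{k\ge0}w_k\lesssim J(\omega)$ and $\sum_{k\ge0}(k+1)w_k\lesssim I(\omega)$.

\begin{lemma}\label{Lker}
Let $x\in A\in\ZB$. There are balls $U_k\supset A$ with $\mu(U_k)\le\ZK2^{k+1}\mu(A)$ and
\begin{equation}\label{maj}
\phi_A\lesssim\sum_{k\ge0}w_k\frac{\ZI_{U_k}}{\mu(U_k)} .
\end{equation}
For $g\in L_{loc}(X)$ and $v>0$,
\begin{gather}
\int_X|g|\phi_A\lesssim J(\omega)\,\MM_{\mu(A)}g(x),\label{kdom}\\
\int_{\{\delta(x,\cdot)\ge v\}}\phi_A\lesssim\sum_{k\ge0:\ \ZK^22^{k+1}\mu(A)\ge v}w_k .\label{tail}
\end{gather}
In particular $\ZG$ is dominated. If $\mu$ has no atoms, then $\ZG$ is localizing.
\end{lemma}

\begin{proof}
Let $U_k=U_x(2^{k+1}\mu(A))$, which contains $A$. Given $y$, choose $k\ge0$ with $2^k\le d(y,A)/\mu(A)<2^{k+1}$. Then $y\in U_k$, since $d(x,y)\le d(y,A)$, and K) gives $\phi_A(y)\le c_2\omega(2^k)/\mu(A)\lesssim w_k/\mu(U_k)$. This proves \eqref{maj}, and \eqref{kdom} follows. So does \eqref{tail}, because $\delta(x,\cdot)\le\ZK\mu(U_k)$ on $U_k$.

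Suppose $\mu$ has no atoms and let $\varepsilon>0$. Being $\sigma$-finite, $X$ is a countable union of sets of measure less than $\varepsilon/2$. By B3), each of them is covered, up to arbitrarily small measure, by balls of measure less than $\varepsilon$. So almost every $x$ lies in arbitrarily small balls, and by G) these can be taken from $\ZB(x)$. For such $x$ and any $v>0$, the ball $U_x(v)$ has measure at most $\ZK v$. By \eqref{tail}, the integral of $\phi_A$ over its complement tends to $0$ as $A\in\ZB(x)$ and $\mu(A)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (b) follows from Lemma \ref{Lker} and Theorem \ref{T3}(b), since $\av f^*_{\#,B}\le\|f\|_\BMO$.

For (a), assume $f\ge0$ and write $J=J(\omega)$, $\Lambda=\Lambda(\ZG)$. Fix $\beta>\av f^*_{\#,B}$, and let $a=\av f^*_B<\infty$. We compare $\MM_\ZG f$ with $a$ from both sides.

\emph{Upper bound.} Put $g=(f-a)_+$. For every ball $D\supset B$ we have $g\le|f-f_D|$, so $\av g_D\le\beta$. A ball $A$ meeting $B$ satisfies $A\subset B^*$ or $B\subset A^*$. Hence \eqref{kdom} gives, on $B$,
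\[
\MM_\ZG f\le a+CJ\MM g\le a+CJ\big(\ZK\beta+\MM(g\ZI_{B^*})\big).
\]
Since $\int_{B^*}g\le\ZK\beta\mu(B)$, Lemma \ref{Lold}(c) provides a measurable $E\subset B$ with $\mu(E)>\alpha\mu(B)$ and
\begin{equation}\label{U}
\MM_\ZG f\le a+CJ\beta/(1-\alpha)\quad\text{on }E.
\end{equation}

\emph{Lower bound.} It is enough to show that
\begin{equation}\label{L}
\MM_\ZG f\ge f_B-C(\Gamma+J)\beta\quad\text{a.e. on }B .
\end{equation}
Indeed, $\av f^*_{\#,D}<\beta$ for every ball $D\supset B$, so \eqref{L} then holds for each such $D$ in place of $B$. This gives $\INF_B(\MM_\ZG f)\ge a-C(\Gamma+J)\beta$, which with \eqref{U} proves \eqref{main}.

Put $R=(\Lambda+1)/c_1+2\ZK^2$. Let $B'\supset B$ be a ball, let $u=e^{-R}\mu(B')$, and suppose $f_u^\#\le\beta'$ on $B$, where $0<\beta'<\infty$. We claim that
\begin{equation}\label{L2}
\MM_\ZG f\ge f_{B'}-C(\Lambda+J)\beta'\quad\text{a.e. on }B.
\end{equation}
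Take $N>\max\{R,f_{B'}/\beta'\}$. For almost every $x\in B$ there is $A\in\ZB(x)$ with $\int h\phi_A\le\Lambda+1$, where $h=h_{x,B',N}$. The lower bound in K) gives $\av h_A\le(\Lambda+1)/c_1$. By \eqref{h2} and $N>R$ we get $\rho_x(\mu(A),\mu(B'))\le R$, so $\mu(A)\ge u$ by Lemma \ref{Lrho}(a). Apply Lemma \ref{Lkey} with $B'$ and $\beta'$. By \eqref{kdom}, the last integral in \eqref{key}, with $\phi=\phi_A$, is at most $CJ\beta'$. This proves \eqref{L2}.

For a general basis take $B'=B$ and $\beta'=2\ZK e^R\beta$, as \eqref{sharp} permits. Since $e^R(\Lambda+J)\lesssim Je^{c\Lambda}$, we obtain \eqref{L}.

Now let the basis be doubling, and put $t=e^R\mu(B)$. If $t<\mu(X)$, Lemma \ref{Lrho}(d) gives a ball that meets $B$ and has measure in $(t,Ct]$. Let $B'\supset B$ be its hull. Then $u\ge\mu(B)$, so \eqref{L2} holds with $\beta'=2\ZK\beta$. If $t\ge\mu(X)$, let $B'=X$, which is a ball. By G), $X\in\ZB(x)$ for every $x$, and $\phi_X\le c_2/\mu(X)$ gives $\MM_\ZG f\ge f_{B'}-c_2\beta$ directly. In both cases $\mu(B')\lesssim e^R\mu(B)$. Lemmas \ref{Lmean} and \ref{Lrho}(d), with \eqref{sharp}, then give $|f_{B'}-f_B|\lesssim R\beta\lesssim(\Lambda+1)\beta$. So \eqref{L} holds with $\Gamma=\Lambda$.
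\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary \ref{C1}]
Let $x\in B$ and $h=h_{x,B,N}$. Choose $A\in\ZB(x)$ with $A\supset B$ and $s=\mu(A)\le\eta\mu(B)$.

For a doubling basis, \eqref{h2} and Lemma \ref{Lrho}(d) give $\av h_{U_k}\lesssim k+1$. So $\int h\phi_A\lesssim I(\omega)$ by \eqref{maj}.

For a general basis, $h\le\eta+\rho_x(\delta(x,\cdot),s)$ by Lemma \ref{Lrho}(b). If $\delta(x,y)>t$, then $\delta(x,y)\ge m_x(t)$, because $\delta(x,y)\in S_x$. Since $w_k\le2^{-k}W(\omega)$, inequality \eqref{tail} shows that
\[
\tau(t):=\int_{\{\delta(x,\cdot)>t\}}\phi_A\lesssim\frac{W(\omega)s}{m_x(t)} .
\]
Use \eqref{log1} and $\phi_A\le c_2/s$ where $\delta(x,\cdot)\le s$, and Tonelli's theorem elsewhere. We get
\[
\int_Xh\phi_A\le\eta+c_2\ZK+\int_s^{\mu(X)}\tau(t)\frac{m_x(t)}{t^2}\,dt\lesssim W(\omega).\qedhere
\]
\end{proof}

The two counterexamples of Corollary \ref{C1} are constructed in the next section.

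\section{Examples}\label{SE}

\subsection{Maximal operators on $\ZR^n$}
Here $\ZB$ is the family of open Euclidean balls. We have $m_x(t)=t$, and $d(x,y)$ is the volume of a ball of diameter $|x-y|$. Thus
\[
h_{x,B,N}(y)=\min\Big\{N,\ n\Big|\ln\frac{|x-y|}{\operatorname{diam}B}\Big|\Big\}.
\]
Let $\phi$ be any probability density. Besides $\MM_\phi$, consider the non-tangential operator
\[
\overline\MM_\phi f(x)=\sup_{r>0,\ |u|<1}\int_{\ZR^n}|f(x+ru-ry)|\phi(y)\,dy .
\]
Both come from localizing kernel families, which we denote by $\Phi$ and $\overline\Phi$. Then $\Lambda(\Phi)=n\lim_{N\to\infty}\lambda_N$, where
\[
\lambda_N=\inf_{r>0}\int_{\ZR^n}\min\big\{N,|\ln(r|y|)|\big\}\phi(y)\,dy\le\lambda(\phi).
\]
For integers $N$ choose $r_N$ attaining this infimum within $1/N$, and pass to a subsequence converging in $[0,\infty]$. If $\lambda_N$ is bounded, Fatou's lemma shows that the limit of $r_N$ is neither $0$ nor $\infty$, and that $\lambda(\phi)\le\lim\lambda_N$. So in all cases
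\begin{equation}\label{lamN}
\lambda_N\to\lambda(\phi),\qquad\Lambda(\Phi)=n\lambda(\phi).
\end{equation}
The same argument, with a convergent sequence of centers $u_N$, gives
\begin{equation}\label{lamNT}
n\inf_{r>0,\ |u|\le1}\int_{\ZR^n}\big|\ln(r|y-u|)\big|\phi(y)\,dy\le\Lambda(\overline\Phi)\le\Lambda(\Phi).
\end{equation}

\begin{proposition}\label{P}
Let $\Psi$ be a dominated kernel family on $\ZR^n$ such that $\Psi(x)=\{\psi(\cdot-x):\psi\in\Psi(0)\}$ for all $x$. Then $\|\MM_\Psi\|_{\BMO\to\BMO}\lesssim J$.
\end{proposition}

\begin{proof}
The functions $\MM_\Psi f$ are lower semicontinuous, hence measurable. Let $f\ge0$, $\|f\|_\BMO\le1$, $\MM f\not\equiv\infty$, and let $B$ have radius $r$. Put $F(y)=f_{B(y,r)}$ and $g=f-F$. As $F$ is an average of translates of $f$, we have $\|g\|_\BMO\le2$. Also $|F(y)-F(y')|\lesssim1$ for $|y-y'|\le2r$, so translation invariance gives
\begin{equation}\label{F}
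\MM_\Psi F(x)\le\MM_\Psi F(x')+C,\qquad x,x'\in B.
\end{equation}
On each ball $D$ of radius $r$ we have $|g|\le|f-f_D|+C$, so $\av{g^2}_D\lesssim1$ by the John--Nirenberg inequality \cite{JN}. By covering, the same holds on all larger balls. Hence $\MM g\le\MM(g\ZI_{3B})+C$ on $B$, and the $L^2$ bound for $\MM$ gives $\av{\MM g}_B\lesssim1$. By \eqref{dom}, $\av{\MM_\Psi g}_B\lesssim J$. Finally, $\MM_\Psi f$ is finite a.e. by Theorem \ref{T3}(a), and $|\MM_\Psi f-\MM_\Psi F|\le\MM_\Psi g$ a.e. on $B$. With \eqref{F}, this gives $\av{\MM_\Psi f}_{\#,B}\lesssim J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\phi$ is an average of normalized indicators of balls centered at $0$. So $\MM_\phi f\le\MM f$, and $\Phi$ is dominated with $J=1$. Part (c) is therefore a case of Proposition \ref{P}.

Theorem \ref{T3}, \eqref{cheb} and \eqref{lamN} give $1+\|\MM_\phi\|_{\BMO\to\BLO}\sim1+\lambda(\phi)$. For $f=\ZI_{B(0,1)}$ we have $\MM_\phi f=1$ on $B(0,1)$, and by symmetry $\MM_\phi f\le1/2$ outside it. So the norm is $\gtrsim1$, and (a) follows.

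For (b), let $x_k=(4k,0,\dots,0)$ and
\[
f=\sum_{k\ge1}f_k,\qquad f_k(x)=\Big(k-\big|\ln(e^k|x-x_k|)\big|\Big)_+,\quad f_k(x_k)=0 .
\]
Each $f_k$ is Lipschitz and satisfies $f_k(x)\le(-\ln|x-x_k|)_+$. Also $\|f_k\|_\BMO\lesssim1$, since $\ln|x|\in\BMO$. A ball of radius at most $1$ meets at most one of the balls $B(x_k,1)$, and the means of $f$ over larger balls are uniformly bounded. Hence $f\in\BMO$, $\MM f$ is finite everywhere, and $\MM(f-f_k)\lesssim1$ on $B(x_k,1)$.

The function $\MM_\phi f_k$ is Lipschitz, and $\MM_\phi f_k(x_k)=k-\lambda_k$. Therefore
\begin{equation}\label{dip}
\MM_\phi f\le k-\lambda_k+C\quad\text{in a neighborhood of }x_k .
\end{equation}
On the other hand $\MM_\phi f\ge f_k$, and the mean of $f_k$ over $B(x_k,e^{-k})$ is at least $k-1$. So $\|\MM_\phi f\|_\BLO\ge\lambda_k-C$ for all $k$, and (b) follows from \eqref{lamN}.
\end{proof}

\begin{proof}[The counterexample in Corollary \ref{C1}(a)]
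On $\ZR$ put $\phi(y)=\omega(\max\{1,|y|\})/(2J(\omega))$. This is a probability density, and $I(\omega)=\infty$ implies $\lambda(\phi)=\infty$. Let $f$ and $x_k=4k$ be as above, and let $\ZB(x)$ be the intervals centered at $x$. For $A=(x-r,x+r)$ define
\[
\phi_A(y)=\begin{cases}\ZI_A(y)/|A|,&x\in\bigcup_k(x_k,x_k+1),\\ r^{-1}\phi((x-y)/r),&\text{otherwise.}\end{cases}
\]
Since $d(y,A)/|A|\le\max\{1,|x-y|/r\}$, this is a KB-couple $\ZG$ with $c_1=1/J(\omega)$, $c_2=1$ and $\eta=2$. Immediately to the left of $x_k$ we have $\MM_\ZG f=\MM_\phi f\le k-\lambda_k+C$ by \eqref{dip}. Immediately to the right, the interval of radius $e^{-k}$ gives $\MM_\ZG f\ge k-2$. So the mean oscillation of $\MM_\ZG f$ over a short interval centered at $x_k$ is at least $(\lambda_k-C-2)/2$, which tends to infinity. Theorem \ref{T3}(a) then forces $\Lambda(\ZG)=\infty$.
\end{proof}

Symmetry, monotonicity and boundedness of the kernel can all be removed.

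\begin{corollary}\label{C2}
Let $\phi$ be a probability density on $\ZR^n$ with $\int\phi\ln(2+\phi)<\infty$. Each of the operators $\MM_\phi$ and $\overline\MM_\phi$ is bounded from $\BMO(\ZR^n)$ to $\BLO(\ZR^n)$ if and only if \eqref{logm} holds. The necessity of \eqref{logm} is valid for every probability density.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{T3}(b), \eqref{cheb} and \eqref{lamNT}.

For sufficiency we use a dual form of the global version of Stein's $L\log L$ theorem (see \cite{BGS}), whose short proof we include. Let $\|g\|_\BMO\le1$ and $g_{B(0,1)}=0$. Then $|g_{B(0,2^k)}|\lesssim k$, and the John--Nirenberg inequality gives $\int e^{\varepsilon|g(y)|}(1+|y|)^{-n-1}dy\lesssim1$ for some $\varepsilon=\varepsilon(n)>0$. Apply Young's inequality $ab\le a\ln(2+a)+e^b$ with
\[
a=\phi(u-y),\qquad b=\varepsilon|g(y)|-(n+1)\ln(1+|y|),
\]
and integrate. By \eqref{logm} we get $\int|g(y)|\phi(u-y)\,dy\le C_\phi$, uniformly in $|u|<1$. After translation and dilation, this shows that $\overline\MM_\phi f\le\MM f+C_\phi\|f\|_\BMO$. So both families are dominated. Taking for $g$ a normalization of $\ln|y|$ gives $\lambda(\phi)<\infty$, and Theorem \ref{T3}(a) applies by \eqref{lamN} and \eqref{lamNT}.
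\end{proof}

\begin{remark}
Domination cannot be omitted from Theorem \ref{T3}(a). On $\ZR$, let $\phi(y)$ be proportional to $|y-1|^{-1}\ln^{-2}|y-1|$ for $|y-1|<1/2$, and zero elsewhere. Then $\lambda(\phi)<\infty$. But for $f(x)=(-\ln|x|)_+$, the function $\MM_\phi f(x)$ is finite for $x<0$ and infinite for $x>0$ (take $r=x$).
\end{remark}

\subsection{Martingale maximal operators}
We now give the counterexample in Corollary \ref{C1}(b). Let $W(\omega)=\infty$. As $\omega$ is monotone, there are integers $3\le q_1<q_2<\dots$ with $q_j^2\omega(q_j)\to\infty$. Start from $X=[0,1)$, of generation $0$, and split each interval of generation $j-1$ into $q_j$ equal half-open intervals of generation $j$. All these intervals form a ball-basis with $A^*=A$ and $\ZK=1$. If $l_j$ is the length in generation $j$, then $\rho_x(l_j,l_{j-1})=q_j-1$ for every $x$.

Let $\ZB(x)$ consist of all balls containing $x$. Put $\phi_X=1$. For $A$ of generation $j\ge1$ with parent $\hat A$, put
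\[
\phi_A=(1-p_j)\frac{\ZI_A}{|A|}+p_j\frac{\ZI_{\hat A\setminus A}}{|\hat A\setminus A|},\qquad p_j=\min\big\{1/2,\ (q_j-1)\omega(q_j)\big\}.
\]
Since $d(y,A)=q_j|A|$ on $\hat A\setminus A$, we obtain a KB-couple $\ZG$ with $c_1=1/2$ and $c_2=\eta=1$.

Take $B$ of generation $j\ge1$, $x\in B$, $N=q_j-1$ and $h=h_{x,B,N}$. Then $h=N$ on $\hat B\setminus B$, so $\int h\phi_B\ge p_jN$. Every other $A\in\ZB(x)$ has $\rho_x(|A|,|B|)\ge N$, so \eqref{h2} gives $\int h\phi_A\ge\av h_A/2\ge(N-2)/2$. Therefore
\[
\Lambda(\ZG)\ge\min\big\{(q_j-3)/2,\ (q_j-1)^2\omega(q_j)\big\}\to\infty .
\]
This completes the proof of Corollary \ref{C1}. For example, $\omega(t)=t^{-3/2}$ has $I(\omega)<\infty$, yet by Theorem \ref{T2}(b) inequality \eqref{Kar} fails for this couple. Without doubling, the exact condition on the modulus is thus $\omega(t)=O(t^{-2})$.

\end{document}
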